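# Sharp bounds on Fisher information under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Fisher information an $\varepsilon$-locally differentially private mechanism can retain. For every regular model and every $\varepsilon>0$, we give an exact dual formula for the largest trace of the privatized information matrix. The formula implies the four data processing inequalities of Barnes, Chen and Özgür, with the best possible factor under a variance condition. For scores with a continuous density on $\mathbb R^d$ and enough moments, we show that the information lost by the best mechanism is asymptotic to an explicit constant times $e^{-2\varepsilon/(d+2)}$. For the Gaussian location model, we find an exactly optimal mechanism in every dimension for $\varepsilon\le\max\{3/2,d/10\}$. For large $d$, this mechanism is optimal if and only if $\varepsilon$ is at most an explicit threshold $\varepsilon_d\sim(\log2-3/8)d$. These results give the exact asymptotic minimax constant for Gaussian mean estimation, even with full interaction.

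## I. Introduction

Under local differential privacy, each data holder randomizes their sample before anyone else sees it. For a regular parametric model, the statistical cost of this randomization is measured by the Fisher information that survives it. The trace of the information matrix controls the squared $\ell^2$ risk through the van Trees inequality [2].

Barnes, Chen and Özgür [1] bounded this trace in terms of the tails of the score. Their bounds give the correct order of the minimax risk in several models. They do not identify the largest attainable information or a mechanism that attains it. They also diverge as $\varepsilon\to\infty$, although the information itself stays bounded.

In this paper we replace these inequalities with an identity, and we evaluate it in two settings. The first is the low privacy limit of a general model with a continuous score density. The second is the $d$-dimensional Gaussian location model, for privacy parameters up to a constant multiple of $d$. There it turns out to be exactly optimal to discard the length of the centered sample and privatize only its direction. In high dimensions we locate the precise value of $\varepsilon$ at which this stops being true.

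The closest earlier results concern a scalar parameter. Steinberger [3] showed that the maximal private Fisher information determines the efficient variance, and approximated it using the staircase linear program of Kairouz, Oh and Viswanath [4]. Kalinin and Steinberger [5] used the dual of that program to solve the Gaussian problem for $d=1$ and $\varepsilon\le1.04$. Our formula extends this duality, and for $d=1$ our Gaussian dual solution is the continuous version of theirs. Amorino and Gloter proved that a maximizer exists in continuous scalar models and found the asymptotics as $\varepsilon\to0$ [6]. They also constructed mechanisms that recover the full information as $\varepsilon\to\infty$ [7]. In higher dimensions, exact constants are known for discrete distributions [8] and for unbiased estimation of the mean of unit vectors [9]. Both problems have a symmetry group that is transitive on the inputs, which the Gaussian model lacks.

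Our contributions are the following.

- We give an exact formula for the maximal trace in any regular model (Theorem 1), and use it to sharpen Propositions 2–5 of [1] (Corollary 1).
- We find the optimal rate and constant at which information is recovered as $\varepsilon\to\infty$, in every dimension (Theorem 2).
- We solve the Gaussian problem in every dimension on a range of $\varepsilon$ that grows linearly with $d$, and find the exact range of validity of the solution for large $d$ (Theorem 3). This yields the asymptotic minimax constant (Corollary 2).

### A. Preliminaries

All spaces are standard Borel. Let $X\sim P_\theta$, $\theta\in\Theta\subseteq\mathbb R^d$, have density $f(x|\theta)$. As in [1], we assume that $\sqrt{f(x|\theta)}$ is continuously differentiable in $\theta$ and that the Fisher information $I_X(\theta)$ is finite and continuous. The score $S=\nabla_\theta\log f(X|\theta)$ then has mean zero.

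A Markov kernel $Q$ is *$\varepsilon$-private* if $Q(A|x)\le e^\varepsilon Q(A|x')$ for all $A,x,x'$. Such a kernel has densities that satisfy
$$b(y)\le Q(y|x)\le e^\varepsilon b(y)$$
almost everywhere, where $b(y)$ is the essential infimum over $x$. This follows from [1, Proposition 1] and Fubini's theorem. With $Y\sim Q(\cdot|X)$, define
$$J_\varepsilon=J_\varepsilon(\theta)=\sup_{Q\ \varepsilon\text{-private}}\mathsf{Tr}(I_Y(\theta)).$$

Throughout, $\lambda=e^\varepsilon-1$ and $\|\cdot\|$ is the Euclidean norm. For an integrable random variable $\xi$, put
$$L(\xi)=\mathbb E\xi+\lambda\,\mathbb E\xi_+=\max_{1\le g\le e^\varepsilon}\mathbb E[g\xi].\tag{1}$$
The maximum is attained at $g=1+\lambda\mathbf 1\{\xi>0\}$. The functional $L$ is monotone and positively homogeneous.

## II. Sharp Bounds on Fisher Information

We start from a standard identity.

**Lemma 1** ([1, Lemma 1 and its proof]). *The score of $Y$ is $\mathbb E[S|Y]$. Consequently,*
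$$\mathsf{Tr}(I_Y(\theta))=\mathbb E\|\mathbb E[S|Y]\|^2=\max_V\mathbb E\big[2\langle V,S\rangle-\|V\|^2\big]=\mathbb E\|S\|^2-\min_V\mathbb E\|S-V\|^2,$$
*where $V$ ranges over square integrable functions of $Y$.*

For an integrable function $\varphi$ of $X$ and $v\in\mathbb R^d$, write
$$h_v=2\langle v,S\rangle-\|v\|^2-\varphi.$$
We call $\varphi$ a *certificate* if $L(h_v)\le0$ for every $v\in\mathbb R^d$.

**Theorem 1.** *For every $\varepsilon>0$,*
$$J_\varepsilon=\inf\{\mathbb E\varphi:\varphi\text{ is a certificate}\}.$$
*Mechanisms with finitely many outputs come arbitrarily close to this value.*

*Proof.* Let $\varphi$ be a certificate and let $Q$ be $\varepsilon$-private. Apply (1) with $g=Q(y|X)/b(y)$ and $v=\mathbb E[S|Y=y]$. This gives $\mathbb E[h_v|Y=y]\le0$, that is, $\|v\|^2\le\mathbb E[\varphi|Y=y]$. Averaging over $y$ shows that $J_\varepsilon\le\mathbb E\varphi$.

For the converse, fix $0<\delta<1$. Choose a finite partition of the sample space into cells of positive probability such that the cell average $S'$ of $S$ satisfies $\mathbb E\|S-S'\|^2\le\delta^2$. For each union $A$ of cells, let
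$$g_A=1+\lambda\mathbf 1_A,\qquad c_A=\frac{\|\mathbb E[g_AS]\|^2}{\mathbb Eg_A}=\max_v\mathbb E\big[g_A(2\langle v,S'\rangle-\|v\|^2)\big].$$
Weights $q_A\ge0$ with $\sum_Aq_Ag_A\equiv1$ define an $\varepsilon$-private mechanism that outputs the label $A$ with probability $q_Ag_A(x)$. Its trace is $\sum_Aq_Ac_A$.

Maximizing this sum is the staircase program of [4], which is feasible and bounded. Let $J'\le J_\varepsilon$ be its value. Linear programming duality gives a function $\varphi'$, constant on cells, with $\mathbb E\varphi'=J'$ and $\mathbb E[g_A\varphi']\ge c_A$ for all $A$. By (1),
$$L(2\langle v,S'\rangle-\|v\|^2-\varphi')\le0\quad\text{for all }v.$$

Now set $\varphi=\varphi'/(1-\delta)+\|S-S'\|^2/\delta$ and $v'=(1-\delta)v$. Since $2\langle v,S-S'\rangle\le\delta\|v\|^2+\|S-S'\|^2/\delta$,
$$h_v\le\frac{2\langle v',S'\rangle-\|v'\|^2-\varphi'}{1-\delta}.$$
Thus $\varphi$ is a certificate, and $\mathbb E\varphi\le J'/(1-\delta)+\delta$. Letting $\delta\to0$ proves both claims. ∎

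Constant certificates already improve on the bounds in [1]. For a unit vector $u$, let $m(u)\ge0$ be the unique solution of
$$m=\lambda\,\mathbb E(\langle u,S\rangle-m)_+.\tag{2}$$
This is an expectile of $\langle u,S\rangle$. The connection between expectiles and bounded likelihood ratios is known from the theory of risk measures [10].

**Proposition 1.** *Let $m_*=\max_{\|u\|=1}m(u)$. Then $J_\varepsilon\le m_*^2$. Equality holds if $S$ is uniformly distributed on an orbit of a compact group of orthogonal matrices.*

*Proof.* Take $\varphi=m_*^2$ and write $v=\|v\|u$. Then $h_v\le2\|v\|(\langle u,S\rangle-m_*)$, so $L(h_v)\le0$ by (2).

In the orbit case, let $u$ attain $m_*$ and put $g(s)=1+\lambda\mathbf 1\{\langle u,s\rangle>m_*\}$. Release a group element $O$ with density $g(O^TS)/\mathbb Eg(S)$ relative to Haar measure. This is a probability density for every input on the orbit, and the mechanism is $\varepsilon$-private. By invariance and (2), $\langle Ou,\mathbb E[S|O]\rangle=m_*$. ∎

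**Corollary 1.** *In each item, assume the condition for all unit vectors $u$.*

1. *If $\mathbb E\langle u,S\rangle^2\le I_0$, then $J_\varepsilon\le I_0\sinh^2(\varepsilon/2)$. For each $\varepsilon$, no smaller factor is valid for all models.*
2. *If $\mathbb Ee^{\langle u,S\rangle^2/\sigma^2}\le2$, then $J_\varepsilon\le\sigma^2\log(1+e^\varepsilon)$.*
3. *If $\mathbb Ee^{|\langle u,S\rangle|/\sigma}\le2$, then $J_\varepsilon\le\sigma^2\log^2(1+e^\varepsilon)$.*

*Proof.* Write $\xi=\langle u,S\rangle$ and $m=m(u)$. In the first case,
$$2m/\lambda=\mathbb E|\xi-m|-m\le\sqrt{I_0+m^2}-m,$$
so $m^2\le I_0\lambda^2/(4e^\varepsilon)=I_0\sinh^2(\varepsilon/2)$. Equality holds when $\xi$ has variance $I_0$ and takes two values, the larger with probability $1/(1+e^\varepsilon)$.

For sharpness, take $f(x|\theta)\propto e^{\theta_x}$ on $\{1,\dots,d\}$ at $\theta=0$. The score is uniform on an orbit of the permutation group, and $I_0=1/d$. A direction $u\propto\mathbf 1_A-|A|/d$ gives a two-valued projection with variance $I_0$. Let $d\to\infty$ with $|A|/d\to1/(1+e^\varepsilon)$, and use the equality case of Proposition 1.

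For the other two cases, (2) gives $m=\mathbb E[g\xi]/\mathbb Eg$ for some $1\le g\le e^\varepsilon$. Let $\Psi(t)$ be $e^{t^2/\sigma^2}-1$ or $e^{|t|/\sigma}-1$, respectively. Jensen's inequality yields $\Psi(m)\le e^\varepsilon\mathbb E\Psi(\xi)\le e^\varepsilon$. ∎

For the multinomial model, the factor $\sinh^2(\varepsilon/2)$ already underlies the minimax constant of Ye and Barg [8].

Nonconstant certificates capture what tail bounds cannot. The next result is a privacy analogue of Zador's theorem in quantization [11]. The exponent for $d=1$ is familiar from additive staircase noise [12]. The mechanism in the proof is in the spirit of the asymmetric staircase mechanisms of [7]. Let $\omega_d$ be the volume of the unit ball.

**Theorem 2.** *Suppose that $S$ has a continuous density $p$ on $\mathbb R^d$ and that $\mathbb E\|S\|^k<\infty$ for some $k>2+4/d$. Put $I=\mathsf{Tr}(I_X(\theta))$. Then*
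$$\lim_{\varepsilon\to\infty}e^{\frac{2\varepsilon}{d+2}}(I-J_\varepsilon)=\Big(\frac{d+2}{2\omega_d}\Big)^{\frac2{d+2}}\int p(v)^{\frac d{d+2}}\big(I+\|v\|^2\big)^{\frac2{d+2}}dv.$$

*Proof.* Set
$$\delta=\lambda^{-1/(d+2)},\qquad D(v)=\mathbb E\|S-v\|^2=I+\|v\|^2,\qquad\rho(v)=\Big(\frac{(d+2)D(v)}{2\omega_dp(v)}\Big)^{\frac1{d+2}}\in(0,\infty].$$
The claimed limit is $C=\mathbb E\rho(S)^2$. It is finite by Hölder's inequality, since $kd/2>d+2$. Fix $0<\eta<1$.

*Lower bound on the loss.* Let $\psi$ be continuous, with compact support in $\{p>0\}$ and $0\le\psi\le(1-\eta)\rho^2$. Take $\varphi=\|S\|^2-\delta^2\psi(S)$, so that $h_v=\delta^2\psi(S)-\|S-v\|^2$. Since $\lambda\delta^{d+2}=1$,
$$L(h_v)=\delta^2\mathbb E\psi(S)-D(v)+\int\big(\psi(v+\delta z)-\|z\|^2\big)_+\,p(v+\delta z)\,dz.$$
As $\delta\to0$, the integral converges uniformly in $v$ to
$$\frac{2\omega_d}{d+2}\,p(v)\psi(v)^{(d+2)/2}\le(1-\eta)D(v).$$
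Because $D\ge I>0$, the function $\varphi$ is a certificate for small $\delta$. Hence $I-J_\varepsilon\ge\delta^2\mathbb E\psi(S)$. We can choose $\eta$ and $\psi$ to make $\mathbb E\psi(S)$ arbitrarily close to $C$.

*Upper bound on the loss.* Define the positive continuous function
$$\beta(v)=\frac1{\omega_d\rho(v)^d}+\eta(1+\|v\|)^{-kd/2}.$$
It satisfies $\int\beta D=\frac2{d+2}C+O(\eta)$. Given $S=s$, release $Y\in\mathbb R^d$ with density
$$\delta^2\beta(y)\big(1+\lambda\mathbf 1\{\|y-s\|\le\delta r_\delta(s)\}\big),$$
where the radius is fixed by the normalization
$$\delta^2\int\beta+\int_{\|z\|\le r_\delta(s)}\beta(s+\delta z)\,dz=1.\tag{3}$$
This mechanism is $\varepsilon$-private.

For small $\delta$ we have $\delta^2\int\beta<1<\delta^{-d}\int_{\|v\|\le1}\beta$. So (3) has a unique solution for every $s$, and $\delta r_\delta(s)\le1+\|s\|$. The integrand in (3) is therefore at least $\eta(2+2\|s\|)^{-kd/2}$, which gives $r_\delta(s)^2\le C_\eta(1+\|s\|)^k$. By continuity, $r_\delta(s)\to r_0(s)=(\omega_d\beta(s))^{-1/d}\le\rho(s)$. Finally,
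$$\delta^{-2}\mathbb E\|Y-S\|^2=\int\beta D+\mathbb E\int_{\|z\|\le r_\delta(S)}\|z\|^2\beta(S+\delta z)\,dz.$$
The inner integral is at most $r_\delta(S)^2$ and tends to $\frac d{d+2}r_0(S)^2$. Dominated convergence and Lemma 1 give $\limsup\delta^{-2}(I-J_\varepsilon)\le C+O(\eta)$. Let $\eta\to0$. ∎

Table I compares these results, and Theorem 3 below, with [1].

| Condition on $S$ | Upper bound in [1] | This paper |
|---|---|---|
| variance $I_0$ | $I_0\min\{(e^\varepsilon-1)^2,e^\varepsilon\}$ | $J_\varepsilon\le I_0\sinh^2(\varepsilon/2)$, best possible |
| sub-Gaussian | $2\sigma^2\varepsilon$ for $\varepsilon\ge1$ | $J_\varepsilon\le\sigma^2\log(1+e^\varepsilon)$ |
| sub-exponential | $2\sigma^2\varepsilon^2$ for $\varepsilon\ge1$ | $J_\varepsilon\le\sigma^2\log^2(1+e^\varepsilon)$ |
| as in Theorem 2 | diverges as $\varepsilon\to\infty$ | $J_\varepsilon=I-(C+o(1))e^{-2\varepsilon/(d+2)}$ |
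| standard Gaussian | $O(\min\{\varepsilon^2,\varepsilon\})$ | exact value (Theorem 3) |

*Table I. The maximal trace under different conditions on the score.*

### A. Interactive Models

In a blackboard protocol, $n$ users with independent samples write public messages over finitely many rounds. Each message may depend on the writer's sample and on all earlier messages. The transcript $\Pi$ must be $\varepsilon$-private in each sample when the others are held fixed. The argument of [1] shows that interaction does not increase the trace.

**Proposition 2.** *Every such protocol satisfies $\mathsf{Tr}(I_\Pi(\theta))\le nJ_\varepsilon(\theta)$.*

*Proof.* The likelihood of a transcript is a product of $n$ factors, the $i$th depending on the data only through $x_i$. The samples are therefore conditionally independent given $\Pi$. The score of $\Pi$ is $\sum_i\mathbb E[S_i|\Pi]$, and for $i\ne j$,
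$$\mathbb E\big\langle\mathbb E[S_i|\Pi],\mathbb E[S_j|\Pi]\big\rangle=\mathbb E\langle S_i,S_j\rangle=0.$$
At a fixed $\theta$, averaging over the other samples gives an $\varepsilon$-private kernel from $X_i$ to $\Pi$. Thus $\mathbb E\|\mathbb E[S_i|\Pi]\|^2\le J_\varepsilon(\theta)$ for each $i$. ∎

## III. Applications

Let $X\sim\mathcal N(\theta,I_d)$, so that $S=X-\theta$ and $J_\varepsilon$ does not depend on $\theta$. Let $R=\|S\|$, and let $Z$ be the first coordinate of $S/R$. These two variables are independent. Define $\mu$, $\gamma\in(0,1)$ and $\varepsilon_d$ by
$$\mu=\mathbb ER=\frac{\sqrt2\,\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)},\qquad\gamma=\lambda\,\mathbb E(Z-\gamma)_+,\qquad e^{\varepsilon_d}-1=\lambda_d=\frac1{\mathbb E(1-2R/\mu)_+}.\tag{4}$$

The *cap mechanism* releases a unit vector $Y$ with density proportional to
$$1+\lambda\mathbf 1\{\langle y,S\rangle>\gamma\|S\|\}.$$
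It is the PrivUnit randomizer of [13], [9], applied to the direction of $S$.

**Theorem 3** (Gaussian location model). *The cap mechanism has trace $\gamma^2\mu^2$, and the following hold.*

*(i) For all $d$ and $\varepsilon$, $\ \gamma^2\mu^2\le J_\varepsilon\le\gamma^2d\le(1+1/d)\gamma^2\mu^2$.*

*(ii) For all $d\ge1$ and $\varepsilon\le\max\{3/2,d/10\}$, $\ J_\varepsilon=\gamma^2\mu^2$.*

*(iii) There is an absolute constant $d_0$ such that, for $d\ge d_0$,*
$$J_\varepsilon=\gamma^2\mu^2\quad\text{if and only if}\quad\varepsilon\le\varepsilon_d.$$
*The "only if" direction holds for every $d\ge2$. Moreover, $\varepsilon_d/d\to\log2-3/8\approx0.318$.*

For $d=1$ the value is $\frac2\pi\tanh^2(\varepsilon/2)$, so (ii) extends the result of [5] from $\varepsilon\le1.04$ to $\varepsilon\le1.5$. For $d=3$ the value is $\frac8\pi\tanh^2(\varepsilon/4)$.

**Corollary 2** (minimax constant). *Let $X_i\sim\mathcal N(\theta,\sigma_0^2I_d)$ and $\Theta=[-B,B]^d$, and let $J_\varepsilon$ refer to unit variance. For every fixed $d$, $B>0$ and $\varepsilon>0$,*
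$$\lim_{n\to\infty}n\inf_{(\Pi,\hat\theta)}\sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2=\frac{\sigma_0^2d^2}{J_\varepsilon},$$
*where the infimum is over blackboard protocols and estimators. Two rounds, with one message per user, suffice. In the optimality ranges of Theorem 3, the limit is $\sigma_0^2d^2/(\gamma\mu)^2$.*

The proof is in Appendix B. It replaces the unspecified constant in [1, Corollary 1] by the exact one. By Theorem 3(i), the explicit expression is within a factor $1+1/d$ of the limit at every privacy level.

We have not made $d_0$ explicit. For $2\le d<d_0$, we do not determine whether the cap mechanism remains optimal all the way to $\varepsilon_d$. Above $\varepsilon_d$, we have the formula of Theorem 1 and the estimates of Theorems 2 and 3(i), but no closed form.

## IV. Proof of Theorem 3

Let $\chi(r)\propto r^{d-1}e^{-r^2/2}$ be the density of $R$, and put $\kappa=\mu^2/d$. Writing $\mu_d$ to show the dimension, we have $\mu_d\mu_{d+1}=d$ and $\mu_d^2\le d$. Hence $d/(d+1)\le\kappa\le1$. For $d\ge2$, the density of $Z$ is proportional to $(1-z^2)^{(d-3)/2}$, so every $g\in C^1[-1,1]$ satisfies
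$$(d-1)\,\mathbb E[Zg(Z)]=\mathbb E[(1-Z^2)g'(Z)].\tag{5}$$

### A. The bounds in (i)

By (4), $\lambda\mathbb E[Z\mathbf 1\{Z>\gamma\}]=\gamma(1+\lambda\Pr(Z>\gamma))$. By symmetry, the cap mechanism therefore has $\mathbb E[S|Y]=\gamma\mu Y$, and its trace is $\gamma^2\mu^2$.

For any unit vector $u$, independence gives $L(\langle u,S\rangle-\gamma R)=\mu L(Z-\gamma)=0$. By (1), every $\varepsilon$-private mechanism satisfies $\|\mathbb E[S|Y]\|\le\gamma\mathbb E[R|Y]$. Squaring and using Jensen's inequality gives $J_\varepsilon\le\gamma^2d$. The last inequality in (i) is the lower bound on $\kappa$.

### B. The certificate

Take $\varphi=\gamma^2\mu(2R-\mu)$, whose mean is $\gamma^2\mu^2$. For $\|v\|=\gamma\mu s$, put
$$t=s/\gamma,\qquad a=\mu(1-s^2)/2.$$
Then $h_v$ has the law of $2\gamma^2\mu\,[a-R(1-tZ)]$, and the bracket has mean $-\mu(1+s^2)/2$. So $\varphi$ is a certificate exactly when
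$$H(s):=\frac{2\lambda\,\mathbb E[a-R(1-tZ)]_+}{\mu(1+s^2)}\le1\quad\text{for all }s\ge0.\tag{6}$$
The function $H$ is continuous, and (4) gives $H(1)=1$ and $H(0)=\lambda/\lambda_d$.

Fix $s>0$ with $s\ne1$. Let $r(z)=a/(1-tz)$ when this is a positive real number, and $r(z)=\infty$ otherwise. Put $w(z)=r(z)\chi(r(z))$, with $w=0$ where $r=\infty$. Let $\mathbb E_w$ denote expectation under the law of $Z$ reweighted by $w$ and normalized. Define
$$M=1-\frac{\mathbb E_wZ}t,\qquad\ell(r)=\frac{\mu}{r\chi(r)}\int_0^r(\mu-\rho)\chi(\rho)\,d\rho.$$

**Lemma 2.** *The derivative $H'(s)$ has the sign of $(1-s)\big(M-\gamma^2\,\mathbb E_w\ell(r(Z))\big)$, and $\ell\le\kappa$. For $d\ge2$,*
$$M=\frac{\mathbb E_w[(1-Z^2)r(Z)^2]}{d-1}.\tag{7}$$

*Proof.* Differentiating (6) shows that $H'(s)$ is a positive multiple of
$$\mathbb E\Big[\Big(\frac{aRZ}{\mu t\gamma^2}-(\mu-R)\Big)\mathbf 1\{R(1-tZ)<a\}\Big].\tag{8}$$
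Let $F=R(1-tZ)/a$ and $\Omega=\{F<1\}=\{R<r(Z)\}$. The event in (8) is $\Omega$ when $s<1$, and is almost surely its complement when $s>1$. The expression in parentheses has mean zero, so complementing the event only changes the sign.

As a function of $S$, $F$ has partial derivative $\partial_1F=(Z-t)/a$. Given $Z$, the density of $F$ at $1$ is $w(Z)$. Gaussian integration by parts, applied to smooth approximations of $\mathbf 1\{F<1\}$, gives
$$\mathbb E[RZ\mathbf 1_\Omega]=\frac{\mathbb E[(t-Z)w]}a=\frac{tM\,\mathbb Ew}a.\tag{9}$$
By definition, $\mathbb E[(\mu-R)\mathbf 1_\Omega]=\mathbb Ew\cdot\mathbb E_w\ell/\mu$. This proves the sign formula.

The function $\frac\mu d\,r\chi(r)-\int_0^r(\mu-\rho)\chi(\rho)\,d\rho$ vanishes at $0$ and at $\infty$. Its derivative is $r(1-\mu r/d)\chi(r)$, which is first positive and then negative. The function is therefore nonnegative, and $\ell\le\kappa$.

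Finally, apply (5) to $g(z)=\int_0^{r(z)}\rho\chi(\rho)\,d\rho$, for which $g'=tr^2w/a$. Comparing with (9) gives (7). ∎

Thus wherever $M\ge\kappa\gamma^2$, the function $H$ does not decrease as $s$ moves toward $1$.

### C. Optimality in the range (ii)

The case $d=1$ is treated in Appendix A. Let $d\ge2$.

*1) Reduction to $\gamma^2\le1/5$.* The moments of $Z$ give $\mathbb Ee^{\tau Z}\le e^{\tau^2/(2d)}$. Since $\gamma$ is the mean of $Z$ under a change of measure with density at most $e^\varepsilon$, Jensen's inequality yields $\tau\gamma\le\varepsilon+\tau^2/(2d)$. Hence $\gamma^2\le2\varepsilon/d$, which is at most $1/5$ if $\varepsilon\le d/10$.

Now suppose $\varepsilon\le3/2$, so that $\lambda<3.49$, and let $c=1/\sqrt5$. The variable $Z$ is the cosine of a uniform angle multiplied by a factor in $[0,1]$. Therefore
$$\mathbb E(Z-c)_+\le c\,\frac{2-\arctan2}\pi<\frac c{3.5},$$
and (4) gives $\gamma\le c$.

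It remains to show that $\gamma^2\le1/5$ implies $M\ge\kappa\gamma^2$ for all $s\notin\{0,1\}$. Then $H\le H(1)=1$. For $s>1$ this is immediate, since $M\ge1-1/t\ge1-\gamma\ge\gamma^2$.

*2) A comparison argument for $s<1$.* Put $\eta=\kappa\gamma^2\le1/5$ and $z_0=(1-\eta)t$. We must show that $\mathbb E_wZ\le z_0$. Since $w$ vanishes for $z\ge1/t$, we may assume $z_0t<1$. Then $z_0<1$ and $t^2<5/4$. Applying (5) to $(1-z_0z)^{1-d}$ gives
$$\mathbb E[(Z-z_0)(1-z_0Z)^{-d}]=0.\tag{10}$$

Let $W(z)=w(z)(1-z_0z)^d$. For $z<1/t$, the variable $\xi=1/(1-tz)$ increases with $z$, and $W$ is proportional to $e^{d\Lambda(\xi)}$, where
$$\Lambda(\xi)=\log(1-\eta+\eta\xi)-\frac{\kappa(1-s^2)^2}8\,\xi^2.$$
The points $z=-1$ and $z=z_0$ correspond to $\xi_0=1/(1+t)$ and $\xi_1=1/(1-z_0t)$.

Suppose that $\Lambda(\xi_0)\ge\Lambda(\xi_1)$. As $\Lambda$ is concave, $(z-z_0)(W(z)-W(z_0))\le0$ on all of $[-1,1]$. Multiply by $(1-z_0z)^{-d}$, take expectations and use (10). The result is $\mathbb E[(Z-z_0)w]\le0$, as required.

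*3) Verification of $\Lambda(\xi_0)\ge\Lambda(\xi_1)$.* We have $1-\eta+\eta\xi_0\ge8/9$ and $1-\eta+\eta\xi_1\ge1$. By the inequality $\log(y/x)\le(y-x)/\sqrt{xy}$ for $y\ge x>0$, it suffices to prove
$$(1-s^2)^2(\xi_0+\xi_1)\ge8\gamma^2\sqrt{9/8}.$$
The right side is less than $1.7$. Since $s^2\le t^2/5$ and $z_0t\ge0.8t^2$, the left side is at least
$$\begin{aligned}(1-0.4t^2)\Big(\frac1{1+t}+\frac1{1-0.8t^2}\Big)&\ge0.4(1-t)+\frac{0.6}{1+t}+1+0.4t^2+0.32t^4\\&\ge1.87-0.51t+0.4t^2>1.7.\end{aligned}$$
The second line uses the tangent bounds $1/(1+t)\ge(8-4t)/9$ and $t^4\ge t/2-3/16$. This proves (ii).

### D. The threshold (iii)

*1) Failure above the threshold.* Let $d\ge2$ and $\lambda>\lambda_d$, so that $L(h_0)>0$. We add an output that flags short samples.

For small $\eta>0$, put $b=(1-\eta)/(1+\lambda\Pr(Z>\gamma))$, and choose $\gamma'>\gamma$ with $b\Pr(\gamma<Z\le\gamma')=\eta$. Then $\gamma'\to\gamma$ as $\eta\to0$. Let $\gamma(R)$ equal $\gamma'$ if $R<\mu/2$ and $\gamma$ otherwise. Give the output $Y=0$ mass $\eta(1+\lambda\mathbf 1\{R<\mu/2\})$. On the unit sphere, use the density
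$$b\big(1+\lambda\mathbf 1\{\langle y,S\rangle>\gamma(R)R\}\big)$$
relative to the uniform distribution. The total mass is one for every input, and the mechanism is $\varepsilon$-private.

Apply Lemma 1 with $V=\gamma\mu Y$. We have $h_0>0$ exactly when $R<\mu/2$. For a unit vector $y$, we have $h_{\gamma\mu y}=2\gamma\mu(\langle y,S\rangle-\gamma R)$ and $L(h_{\gamma\mu y})=0$. It follows that
$$\mathsf{Tr}(I_Y(\theta))\ge\mathbb E\varphi+\mathbb Eh_V\ge\gamma^2\mu^2+\eta L(h_0)-\eta\lambda\mu^2(\gamma'-\gamma).$$
This exceeds $\gamma^2\mu^2$ for small $\eta$.

*2) Exponential asymptotics.* Put $T=R/\mu$. By Stirling's formula applied to their densities, the pair $(T,Z)$ satisfies a large deviation principle with speed $d$ and good rate function $-\frac12\log\Phi$, where
$$\Phi(\rho,z)=\rho^2(1-z^2)e^{1-\rho^2}.$$
Let $c_*=\Phi(1/2,0)=e^{3/4}/4\approx0.5293$. Then, for $0<c<1$,
$$\tfrac1d\log\lambda_d\to-\tfrac12\log c_*=\log2-\tfrac38,\qquad\tfrac1d\log\mathbb E(Z-c)_+\to\tfrac12\log(1-c^2).\tag{11}$$
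The first limit gives the asymptotics of $\varepsilon_d$.

Suppose the "if" direction fails for infinitely many $d$. Along this sequence there are $\lambda\le\lambda_d$ and $s_d$ with $H(s_d)>1$. Section IV-C forces $\gamma^2>1/5$. Pass to a subsequence with $\gamma\to\bar\gamma$. By (4), (11) and monotonicity in $c$,
$$\tfrac1d\log\lambda\to-\tfrac12\log(1-\bar\gamma^2),\qquad1-\bar\gamma^2\ge c_*.\tag{12}$$
In particular, eventually $\gamma^2\le0.472$. The next three steps rule out every location of $s_d$.

*3) The region $s^2\ge0.9$.* For $0.9\le s^2<1$, we have $Z<1/t$ under $\mathbb E_w$. So $M\ge1-\gamma^2/s^2\ge\gamma^2$.

For $s>1$, we have $Z=(1+|a|/r)/t$ under $\mathbb E_w$, where $r=r(Z)$. The density of $r$ is proportional to $\chi(r)/r$ multiplied by
$$\big(1-(1+|a|/r)^2/t^2\big)_+^{(d-3)/2}.$$
For $d\ge4$ this last factor is nondecreasing in $r$. Chebyshev's association inequality then gives
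$$\mathbb E_w\frac1r\le\frac{\mathbb ER^{-2}}{\mathbb ER^{-1}}\le\frac\mu{d-2}\le\frac2\mu.$$
Hence $\mathbb E_wZ\le s^2/t$ and $M\ge1-\gamma^2\ge\gamma^2$.

By Lemma 2, $H\le1$ whenever $s^2\ge0.9$. We may therefore assume $s_d\to\bar s<1$.

*4) The intermediate region.* By (6),
$$H(s)\le\lambda\,\mathbb E\big[(1+2tT)\mathbf 1\{2tTZ>2T-1+s^2\}\big].$$
Each moment of $T$ is bounded uniformly in $d$. Use Hölder's inequality, with the power on the probability tending to one, followed by the large deviation upper bound. Together with (12), this gives
$$\limsup\frac1d\log H(s_d)\le\frac12\log\frac{\max_K\Phi}{1-\bar\gamma^2},\qquad K=\Big\{(\rho,z):\frac{2\bar s\rho z}{\bar\gamma}\ge2\rho-1+\bar s^2\Big\}.\tag{13}$$
Passing to the limiting set $K$ is valid because the rate function has compact level sets.

Consider a point of $K$ with $\rho>1/2$. Then $\bar s>0$, and the AM–GM inequality gives $\rho z\ge\bar\gamma\sqrt{2\rho-1}$. This is strict at $\rho=1$, because $\bar s\ne1$. With $g(\rho)=e^{\rho^2-1}$, Taylor's formula gives
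$$\frac{g(\rho)-(2\rho-1)}{(\rho-1)^2}=\int_0^1(1-u)\,g''(1+u(\rho-1))\,du.$$
This expression is strictly increasing in $\rho>0$, and it equals $1/c_*\ge1/(1-\bar\gamma^2)$ at $\rho=1/2$. Therefore
$$\rho^2(1-z^2)\le(\rho-1)^2+(1-\bar\gamma^2)(2\rho-1)\le(1-\bar\gamma^2)g(\rho).$$
The first inequality is strict for $\rho=1$ and the second for $\rho\ne1$. So $\Phi<1-\bar\gamma^2$ at such points.

For $\rho\le1/2$ we have $\Phi\le c_*$, with equality only at $(1/2,0)$. That point belongs to $K$ only if $\bar s=0$. Thus (13) contradicts $H(s_d)>1$ unless $\bar s=0$ and $\bar\gamma^2=1-c_*$.

*5) The region near $s=0$.* In the remaining case, $r(z)/\mu\to1/2$ uniformly over $z\in[-1,1]$ and $s\in(0,s_d]$. By (7), $M\le1/4+o(1)$. A change of variables gives
$$\ell(r)=\int_0^{\mu r}\frac{\mu-r+y/\mu}r\cdot\frac{\chi(r-y/\mu)}{\chi(r)}\,dy.$$
Along any sequence with $r/\mu\to1/2$, the integrand is eventually nonnegative and tends to $e^{-3y/2}$. Fatou's lemma gives $\ell(r(z))\ge2/3-o(1)$, uniformly in $z$ and $s$.

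Since $\frac23(1-c_*)>0.31>\frac14$, Lemma 2 shows that $H$ decreases on $(0,s_d]$ for large $d$. Hence $H(s_d)\le H(0)=\lambda/\lambda_d\le1$. This contradiction completes the proof. ∎

## References

[1] L. P. Barnes, W.-N. Chen, and A. Özgür, "Fisher information under local differential privacy," *IEEE J. Sel. Areas Inf. Theory*, 2020. arXiv:2005.10783.

[2] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: a Bayesian Cramér–Rao bound," *Bernoulli*, 1995.

[3] L. Steinberger, "Efficiency in local differential privacy," *Ann. Statist.*, 2024. arXiv:2301.10600.

[4] P. Kairouz, S. Oh, and P. Viswanath, "Extremal mechanisms for local differential privacy," *J. Mach. Learn. Res.*, 2016.

[5] N. Kalinin and L. Steinberger, "Efficient estimation of a Gaussian mean with local differential privacy," *AISTATS*, 2025. arXiv:2402.04840.

[6] C. Amorino and A. Gloter, "Factorization by extremal privacy mechanisms: new insights into efficiency," arXiv:2507.21769, 2025.

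[7] C. Amorino and A. Gloter, "On the role of symmetry for staircase mechanisms in local differential privacy efficiency across different privacy regimes," arXiv:2603.27572, 2026.

[8] M. Ye and A. Barg, "Asymptotically optimal private estimation under mean square loss," arXiv:1708.00059, 2017.

[9] H. Asi, V. Feldman, and K. Talwar, "Optimal algorithms for mean estimation under local differential privacy," *ICML*, 2022.

[10] F. Bellini, B. Klar, A. Müller, and E. Rosazza Gianin, "Generalized quantiles as risk measures," *Insurance Math. Econom.*, 2014.

[11] S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions*. Springer, 2000.

[12] Q. Geng and P. Viswanath, "The optimal noise-adding mechanism in differential privacy," *IEEE Trans. Inf. Theory*, 2016.

[13] A. Bhowmick, J. Duchi, J. Freudiger, G. Kapoor, and R. Rogers, "Protection against reconstruction and its applications in private federated learning," arXiv:1812.00984, 2018.

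## Appendix

### A. Proof of Theorem 3(ii) for $d=1$

Here $Z=\pm1$, $\kappa=2/\pi$, $\gamma=\tanh(\varepsilon/2)\le0.64$ and $\lambda/2=\gamma/(1-\gamma)$. For $s>1$ we have $M\ge1-\gamma\ge\kappa\gamma^2$, so $H(s)\le1$ by Lemma 2.

For $s\le1$, put $c=1-s^2$ and $T=R/\mu$. Applying $x_+=x+(-x)_+$ to the term with $Z=1$ turns (6) into
$$\mathbb E\big(2T(1-t)-c\big)_++\mathbb E\big(c-2T(1+t)\big)_+\le\frac{(1-s)^2}\gamma.\tag{14}$$
The variable $T$ has mean one and density at most $2/\pi$. So the second term is at most $c^2/(2\pi(1+t))$.

If $t\ge1$, the first term vanishes and the second is at most $(1-s)^2/\pi$. Thus (14) holds.

If $t<1$, then $c\ge1-t$, and the first term is at most
$$(1-t)\,\mathbb E(2T-1)_+\le(1-t)\Big(1+\frac1{2\pi}\Big)\le1.16(1-t).$$
The second term is at most $0.16(1-t/2)$. The right side of (14) therefore exceeds the left by at least
$$\frac1\gamma-1.32-0.76t+\gamma t^2\ge\frac{1-0.38^2}\gamma-1.32>0.\qquad∎$$

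### B. Proof of Corollary 2

By scaling, take $\sigma_0=1$. The van Trees inequality [2], with the prior used in [1, Eq. (3)], states that every estimator satisfies
$$\sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2\ge\frac{d^2}{\sup_{\theta\in\Theta}\mathsf{Tr}(I_\Pi(\theta))+d\pi^2/B^2}.$$
Proposition 2 now gives the lower bound.

For the upper bound we use the two-stage strategy of [3], [5]. By Theorem 1, there is a mechanism with finitely many outputs whose trace $J'>0$ at $\theta=0$ is arbitrarily close to $J_\varepsilon$. Relabel each output by the corresponding conditional mean of the input. Apply this mechanism to $O^Tx$, where $O$ is a Haar orthogonal matrix, and multiply the output by $O$. The result is a bounded $\varepsilon$-private output $V(x)$. For $G\sim\mathcal N(0,I_d)$,
$$\mathbb EV(G)=0,\qquad\mathbb E\|V(G)\|^2=J',\qquad\mathbb E[V(G)G^T]=\frac{J'}dI_d.$$
When the cap mechanism is optimal, we can simply take $V=\gamma\mu Y$. Since $V$ is bounded, differentiating the Gaussian density gives
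$$\mathbb EV(G+\Delta)=\frac{J'}d\Delta+O(\|\Delta\|^2),\qquad\mathbb E\|V(G+\Delta)\|^2=J'+O(\|\Delta\|).\tag{15}$$

In the first round, divide $n_1=\lceil n^{2/3}\rceil$ users evenly among the coordinates. Each applies randomized response to the sign of the assigned coordinate. The expected response is a smooth function of $\theta_j$ whose derivative is bounded away from zero on $[-B,B]$. Clip each empirical mean to the range of that function on $[-B,B]$ and invert. This gives $\tilde\theta$ with $\sup_\theta\mathbb E\|\tilde\theta-\theta\|^4=O(n^{-4/3})$.

In the second round, the remaining users release $V(X_i-\tilde\theta)$. Let $\bar V$ be the average of these outputs, and set $\hat\theta=\tilde\theta+(d/J')\bar V$. Condition on $\tilde\theta$ and apply (15) with $\Delta=\theta-\tilde\theta$. Splitting the risk into conditional bias and variance gives, uniformly on $\Theta$,
$$\mathbb E\|\hat\theta-\theta\|^2\le O(n^{-4/3})+\frac{d^2}{J'^2}\cdot\frac{J'+o(1)}{n-n_1}=\frac{d^2+o(1)}{nJ'}.$$
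Letting $J'\to J_\varepsilon$ completes the proof. ∎
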